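# Distribution of the duration of local violations of the second law, at and away from phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The violation fraction $\nu$ is the fraction of a time interval $[0,\tau]$ during which the stochastic entropy production is negative. García-García and Domínguez proposed, from an ansatz, that $\langle\nu\rangle\sim(\tau N^{1/(1+\alpha)})^{-1}$ for $N$ degrees of freedom, and left the critical case open. For lattice systems with finite-range interactions and local dynamics, we prove that this scaling is an upper bound at every temperature. We also prove that $\tau\nu$ equals an explicit function of the initial configuration, up to a vanishing relative error that is uniform in the Hamiltonian. This determines the whole distribution of $\nu$. For a constant drive in a noncritical phase, the limit law is half-normal with an atom at zero and has a universal amplitude. We prove the same for an elastic line in an anharmonic trap. At the critical point of the planar Ising model the mean scales as $(\tau N^{15/16})^{-1}$, with a non-Gaussian law. Phase coexistence gives a third explicit law.

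## I. Introduction

The entropy $S(t)$ produced along one trajectory of a driven system is a random variable. Fluctuation theorems force its mean to be non-negative, but allow it to be negative on individual trajectories [1–4]. It is natural to ask how long these local violations of the second law last.

García-García and Domínguez [5] introduced the violation fraction $\nu$ for this purpose. For a protocol with $\langle S\rangle\propto Nt^{1+\alpha}$ at short times, they obtained

$$\langle\nu\rangle\sim\frac{A_\infty}{\tau N^{1/(1+\alpha)}}.\tag{1}$$

Their derivation assumes that $\mathrm{Prob}[S<0]$ depends on $t$ and $N$ only through $\langle S\rangle$, which they established only for Gaussian $S$. It leaves $A_\infty$ undetermined in general and treats only the first moment. At a critical point they tentatively suggested the exponent $(2-\eta)/2d$, and asked whether violations are enhanced there and whether the $1/\tau$ law survives.

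Later work has addressed related quantities. Reference [6] derives a symmetry for the time during which the entropy production *rate* is negative. Fluctuation theorems give bounds on the frequency of negative values at a fixed time [7,8]. Infima and stopping times of $S$ [9], and arcsine laws for currents [10], are known in steady states. Work distributions have been computed for independent spins [11] and simulated for the Ising model [12], where the role of the initial magnetization was noticed. To our knowledge, none of these works proves Eq. (1) for interacting non-Gaussian systems, finds the large-$N$ law of $\nu$, or settles the critical case.

Our main result is that, for large $N$, the entropy production is negative essentially when the initial configuration is more probable in the current steady state than in the initial one. In particular,

$$\langle\nu\rangle=\frac{1+o(1)}{\tau}\int_0^{t_0}\mathrm{Prob}\big[p_{\lambda(t)}(x(0))>p_0(x(0))\big]\,dt,\tag{2}$$

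where $p_\lambda$ is the steady state and $[0,t_0]$ is a fixed initial stretch of the protocol. The transition rates have dropped out, and no assumption on relaxation times or decay of correlations is needed. For a constant drive $\lambda=bt$, with $\chi$ the susceptibility of the pure phase, we obtain:

| Initial state | Leading behavior of $\tau\langle\nu\rangle$ |
|---|---|
| Noncritical | $\sqrt{2/\pi}\,/(b\sqrt{N\chi})$ |
| Ising model at coexistence | $\approx0.75/(b\sqrt{N\chi})$ |
| Critical planar Ising model | $\mathrm{const}/(bN^{15/16})$ |

In each case we also find the limiting distribution.

Section II fixes the setting and Sec. III proves the general results. Section IV treats the elastic line of Ref. [5], Sec. V treats phase transitions, and Sec. VI concludes.

## II. Generalities

A configuration $x$ of $N$ sites evolves by a Markov jump process with rates $w_\lambda(x,y)$. At fixed $\lambda$ the steady state is $p_\lambda=e^{-\phi(\cdot;\lambda)}=e^{-U_\lambda}/Z_\lambda$, and $\langle\cdot\rangle_\lambda$ is the average in it. The process starts from $p_0$, with $\lambda(0)=0$. As in Ref. [5], we set

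$$S(t)=\int_0^t\dot\lambda(s)\,\partial_\lambda\phi(x(s);\lambda(s))\,ds,\qquad V=\tau\nu=\int_0^\tau\Theta(-S(t))\,dt,\tag{3}$$

with $\Theta(0)=0$. Thus $S$ is the Hatano–Sasa functional [4]. Under detailed balance it is the dissipated work in units of the temperature.

The protocol does not depend on $N$ and is locally absolutely continuous. It is strictly increasing on some interval $[0,t_0]$, with

$$\lambda(t)/t^\kappa\to b>0\quad(t\to0),\qquad\kappa>0.$$

After $t_0$ it is arbitrary. Since $\langle S\rangle\propto\lambda^2$ at short times, the exponent of Ref. [5] is $1+\alpha=2\kappa$.

Write $M_\lambda=-\partial_\lambda U_\lambda$, $M=M_0$ and $\Lambda(\lambda)=\ln(Z_\lambda/Z_0)$. We assume that the following hold for $0\le\lambda\le\lambda(t_0)$, with a constant $q\geq2$ independent of $N$.

**(A1) Finite range.** Each site has at most $q$ states. $U_\lambda$ is a sum of terms involving at most $q$ sites each, and each site enters at most $q$ terms. The terms and their first two $\lambda$-derivatives are bounded by $q$.

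**(A2) Extensive drive.** There are at least $N/q$ disjoint cells of at most $q$ sites, with no term meeting two cells. Whatever the configuration outside a cell, some two configurations of the cell give values of $M$ that differ by at least $1/q$.

**(A3) Local dynamics.** Escape rates are at most $qN$, a jump changes at most $q$ sites, and every single-site change has rate at least $1/q$. The flux $p_\lambda(x)w_\lambda(x,y)$ is a non-negative combination of directed cycles of length at most $q$.

Detailed balance corresponds to cycles of length two. Longer cycles allow nonequilibrium steady states, such as those generated by irreversible block updates that each preserve $p_\lambda$. The Ising model with Glauber dynamics in a field satisfies (A1)–(A3) at every positive temperature; on a bipartite lattice the cells are the sites of one sublattice.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $q$ and the protocol. By decreasing $t_0$, we may take $\lambda(t_0)$ as small as we need.

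We compare $S$ with its value on a trajectory that never leaves $x(0)$:

$$S^*(t)=\ln\frac{p_0(x(0))}{p_{\lambda(t)}(x(0))}=\Lambda(\lambda)-\lambda\bar M_\lambda(x(0)),\qquad V^*=\int_0^{t_0}\Theta(-S^*(t))\,dt.\tag{4}$$

Here $\lambda=\lambda(t)$ and $\bar M_\lambda=(U_0-U_\lambda)/\lambda$.

We will condition on the configuration $\mathcal F$ outside all cells, a device familiar from local limit theorems [13]. Given $\mathcal F$, the cells are independent, and each cell configuration has probability at least $c$. Up to a function of $\mathcal F$, each of $M$, $M_\lambda$ and $\bar M_\lambda$ is then a sum of bounded one-cell contributions. Those of $M$ have variance at least $c$ by (A2), and those of the other two differ from them by $O(\lambda)$. For small $\lambda(t_0)$ it follows that

$$\mathrm{Cov}_\lambda(M,M_\lambda\,|\,\mathcal F)\ge c_1N,\qquad cN\le\mathrm{Var}_0(\bar M_\lambda\,|\,\mathcal F)\le CN,\tag{5}$$

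with $c_1>0$.

## III. Limit law for the violation fraction

### A. Late violations are rare

Let $L$ be the operator of the master equation $\dot\rho=L\rho$, and put $\hat L=p_\lambda^{-1/2}Lp_\lambda^{1/2}$. We use the Euclidean product $(\cdot,\cdot)$ and norm on functions of $x$. For $\psi=\sqrt{p_\lambda}\,f$, stationarity alone gives

$$(\psi,\hat L\psi)=-\mathcal E(f),\qquad\mathcal E(f)=\tfrac12\sum_{x,y}p_\lambda(x)w_\lambda(x,y)[f(x)-f(y)]^2.\tag{6}$$

The dynamics is controlled by the following estimate. It is a version of Davies' exponential-weight method [14], which Mathieu [15] adapted to chains with short cycles.

**Lemma 1.** *If $F$ changes by at most $\delta\le1$ in any jump, and $\psi=\sqrt{p_\lambda}f\ge0$, then*

$$(\psi,e^F\hat Le^{-F}\psi)\le-\tfrac12\mathcal E(f)+CN\delta^2\|\psi\|^2.$$

*Proof.* The left side equals

$$\sum_{x,y}p_\lambda(x)w_\lambda(x,y)\big[f(x)f(y)e^{F(y)-F(x)}-f(x)^2\big].$$

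Consider one cycle $x_1,\dots,x_n$ of the flux. Put $f_i=f(x_i)$, $u_i=F(x_{i+1})-F(x_i)$, $\Sigma=\sum f_i^2$ and $E=\sum(f_i-f_{i+1})^2$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the cycle contributes at most

$$-E/2+\sum_iu_if_if_{i+1}+\delta^2\Sigma.$$

Because $\sum u_i=0$ and $f_{\max}-f_{\min}\le\frac12\sqrt{nE}$,

$$\sum_iu_if_if_{i+1}\le n\delta(f_{\max}^2-f_{\min}^2)\le n^{3/2}\delta\sqrt{\Sigma E}\le E/4+n^3\delta^2\Sigma.$$

Now sum over cycles with their weights. The $E$'s add up to $2\mathcal E(f)$, and the $\Sigma$'s add up to at most $qN\|\psi\|^2$. ∎

**Theorem 1.** *Under (A1)–(A3),*

$$\mathrm{Prob}[S(t)\le0]\le\langle e^{-S(t)/2}\rangle\le\begin{cases}e^{-cN\lambda(t)^2},&t\le t_0,\\ e^{-cN},&t\ge t_0.\end{cases}\tag{7}$$

*The first line also holds for $S^*$. For a periodic protocol, the second line improves to $e^{-cNt}$.*

*Proof.* The left inequality is Markov's. By the Feynman–Kac formula, $\rho_t(x)=\langle e^{-S(t)/2}\delta_{x(t),x}\rangle$ obeys

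$$\dot\rho=L\rho+\tfrac12(\partial_t\ln p_{\lambda(t)})\rho.$$

The driving term cancels for $\psi_t=\rho_t/\sqrt{p_{\lambda(t)}}$:

$$\dot\psi=\hat L\psi,\qquad\psi_0=\sqrt{p_0},\qquad\langle e^{-S(t)/2}\rangle=\big(\sqrt{p_{\lambda(t)}},\psi_t\big)\le\|\psi_t\|.\tag{8}$$

By Eq. (6), $\|\psi_t\|$ never increases, whatever the protocol.

To show that it decreases quickly, we weight $\psi$ with the observable

$$G_\lambda=\langle M\,|\,\mathcal F\rangle_\lambda-M=\sum_jg_j.$$

Here $g_j$ is the contribution of cell $j$. It is bounded, depends on a bounded number of sites, and has zero mean given the configuration outside cell $j$. The observable $G_\lambda$ has four properties.

1. It changes by at most $C$ in a jump, by (A1) and (A3).
2. $\partial_\lambda G_\lambda\ge c_1N$ in every configuration, by Eq. (5).
3. $\langle e^{aG_\lambda}\rangle_\lambda\le e^{CNa^2}$ for real $a$, by Hoeffding's lemma [16] applied given $\mathcal F$.
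4. $|\langle G_\lambda f^2\rangle_\lambda|\le C\sqrt{N\mathcal E(f)\langle f^2\rangle_\lambda}$ for every $f$.

For property 4, let $P_j$ be the conditional average over cell $j$. Then

$$|\langle g_jf^2\rangle_\lambda|=\big|\langle g_j(f-P_jf)(f+P_jf)\rangle_\lambda\big|\le C\sqrt{\langle(f-P_jf)^2\rangle_\lambda\langle f^2\rangle_\lambda}.$$

Any two configurations of a cell are joined by at most $q$ single-site moves of rate at least $1/q$, and all have conditional probability at least $c$. Hence $\sum_j\langle(f-P_jf)^2\rangle_\lambda\le C\mathcal E(f)$, and Cauchy–Schwarz gives property 4.

Let $a(s)\ge0$ be small and set $\eta_s=e^{-a(s)G_{\lambda(s)}}\psi_s$. Then

$$\tfrac12\tfrac d{ds}\|\eta\|^2=(\eta,e^{-aG}\hat Le^{aG}\eta)-a\dot\lambda\,(\eta,\partial_\lambda G\,\eta)-\dot a\,(\eta,G\eta).$$

Apply Lemma 1 to the first term and property 2 to the second. By property 4, the third is at most $\frac12\mathcal E+CN\dot a^2\|\eta\|^2$, and the $\mathcal E$ terms cancel. For $s\le t_0$ we obtain

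$$\frac d{ds}\ln\|\eta_s\|\le CN(a^2+\dot a^2)-c_1Na\dot\lambda.\tag{9}$$

For $t\le t_0$, take $a$ constant. Equation (8) gives $\langle e^{-S(t)/2}\rangle\le\|e^{aG}\sqrt{p_{\lambda(t)}}\|\,\|\eta_t\|$. Property 3 bounds both the first factor and $\|\eta_0\|$, so

$$\ln\langle e^{-S(t)/2}\rangle\le CN(1+t)a^2-c_1Na\lambda(t).\tag{10}$$

The choice $a=\epsilon\lambda(t)$, with $\epsilon$ small, proves the first line of Eq. (7). This step does not use property 4. It therefore remains valid when all rates vanish, which gives the claim for $S^*$.

Next take $a(s)=\epsilon s(t_0-s)$, so that $\eta=\psi$ at both ends of $[0,t_0]$. The last term of Eq. (9) integrates to $-cN\epsilon$, and the others to $O(N\epsilon^2)$. For small $\epsilon$ we get $\|\psi_{t_0}\|\le e^{-cN}\|\psi_0\|$. Monotonicity of the norm proves the second line. This contraction holds for any non-negative initial vector, so a periodic protocol repeats it in every period. ∎

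We call $\tau$ *admissible* if $t_0\le\tau\le e^{c_0N}$, where $c_0$ is half the constant in the second line of Eq. (7). For periodic protocols, every $\tau\ge t_0$ is admissible. Integrating Eq. (7) gives, for admissible $\tau$,

$$\langle\nu\rangle\le\frac{C}{\tau N^{1/(1+\alpha)}}.\tag{11}$$

This holds at every temperature, including at phase transitions.

Some restriction on $\tau$ is necessary. Suppose the protocol stops at $t_0$. With probability at least $e^{-CN}$, the system starts where $p_{\lambda(t_0)}>p_0$ and does not jump before $t_0$. Then $S$ stays negative forever, so the $1/\tau$ law fails at exponentially long times.

### B. Early violations are fixed by the initial configuration

**Theorem 2.** *Under (A1)–(A3), for large $N$ and admissible $\tau$,*

$$\langle|V-V^*|\rangle\le\varepsilon_N\langle V^*\rangle,\qquad\varepsilon_N=C\ln N\left[\Big(\frac{\ln N}N\Big)^{1/(4\kappa)}+\Big(\frac{\ln N}N\Big)^{1/2}\right].\tag{12}$$

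Equation (2) follows at once. The error is relative, so the theorem is informative however small $\langle V^*\rangle$ is. The proof needs two lemmas. The first shows that extensive observables move little in a short time.

**Lemma 2.** *There is $\theta_0>0$ such that, for $s\le t_0$, $|\theta|\le\theta_0$ and $F=M_{\lambda(s)}$,*

$$\big\langle e^{\theta[F(x(s))-F(x(0))]}\big\rangle\le\exp\{CNs[\theta^2+\lambda(s)^2]\}.$$

*Proof.* Let $\rho_u$ solve the master equation with $\rho_0=e^{-\theta F}p_0$, and put $\eta_u=e^{\theta F}\rho_u/\sqrt{p_0}$. The left side equals $(\sqrt{p_0},\eta_s)\le\|\eta_s\|$, and $\|\eta_0\|=1$. Moreover $\dot\eta=e^{F'}\hat Le^{-F'}\eta$, where

$$F'=\theta F+\tfrac12\ln(p_{\lambda(u)}/p_0).$$

For $u\le s$, this function changes by at most $C(|\theta|+\lambda(s))\le1$ in a jump. Lemma 1 gives the claim. ∎

The second lemma shows that the tail of $\bar M_\lambda$ varies slowly on scales below $\sqrt N$, even when its distribution is far from Gaussian. Let $Q(z)$ be the standard normal upper tail. We use the Cramér and Berry–Esseen theorems in the following form [17,18]. If $X$ is a sum of independent, uniformly bounded variables, with mean $\mu$ and variance $\sigma^2$, then

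$$\mathrm{Prob}[X>\mu+\sigma z]=Q(z)\Big[1+O\Big(\frac{1+z_+^3}{\sigma}\Big)\Big]\quad\text{uniformly for }z\le\sigma^{1/3}.\tag{13}$$

**Lemma 3.** *Fix $B>0$ and let $X=\bar M_\lambda(x(0))$. For large $N$, all real $y$ and $0<D\le\sqrt{N/\ln N}$,*

$$\mathrm{Prob}[|X-y|\le D]\le C_B\,(D+\ln N)\sqrt{\frac{\ln N}N}\;\mathrm{Prob}[X>y]+N^{-B}.$$

*Proof.* It suffices to prove this given $\mathcal F$. Then Eq. (13) applies, with $\sigma^2$ of order $N$ by Eq. (5). Put $z=(y-\mu)/\sigma$ and $d=D/\sigma$.

If $z>K\sqrt{\ln N}$ with $K$ large, Hoeffding's inequality bounds the left side by $N^{-B}$.

Otherwise, we use Eq. (13) and the bound $|(\ln Q)'(z)|\le1+z_+$. Since $d\sqrt{\ln N}\le C$,

$$\frac{\mathrm{Prob}[X>y-2D]}{\mathrm{Prob}[X>y+D]}\le1+C_B\Big(d\sqrt{\ln N}+\frac{(\ln N)^{3/2}}{\sqrt N}\Big).$$

The left side of the lemma is at most the difference of these two probabilities, and the smaller one is at most $\mathrm{Prob}[X>y]$. ∎

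*Proof of Theorem 2.* Fix $B=2+2/\kappa$. Define $t_N$ by $\lambda(t_N)=K\sqrt{\ln N/N}$, so that $t_N$ is of order $(\ln N/N)^{1/(2\kappa)}$. For large $K$, Theorem 1 shows that times after $t_N$ contribute at most $CN^{-B}$ to $\langle V\rangle$ and to $\langle V^*\rangle$.

For $t\le t_N$, Eqs. (3) and (4) give $S(t)=S^*(t)-\lambda(t)\Delta(t)$, where

$$\Delta(t)=\frac1{\lambda(t)}\int_0^t\dot\lambda(s)\big[M_{\lambda(s)}(x(s))-M_{\lambda(s)}(x(0))\big]ds.$$

This is an average over $s$ with non-negative weights. Take

$$\theta=\min\big\{\theta_0,\sqrt{\ln N/(Nt_N)}\big\}.$$

We have $Nt\theta^2\le\ln N$ and, for large $N$, $Nt\lambda(t)^2\le1$. Jensen's inequality and Lemma 2 then give $\langle e^{\pm\theta\Delta}\rangle\le N^C$. Hence $\mathrm{Prob}[|\Delta|>D]\le N^{-B}$ with

$$D=C\big(\ln N+\sqrt{Nt_N\ln N}\big),$$

which is below $\sqrt{N/\ln N}$ for large $N$.

Put $X=\bar M_{\lambda(t)}(x(0))$ and $y=\Lambda(\lambda(t))/\lambda(t)$. Then $S^*<0$ means $X>y$, and $S<0$ means $X+\Delta>y$. The two events can differ only if $|\Delta|>D$ or $|X-y|\le D$. By Lemma 3,

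$$\big\langle|\Theta(-S(t))-\Theta(-S^*(t))|\big\rangle\le\varepsilon_N\,\mathrm{Prob}[S^*(t)<0]+2N^{-B}.$$

Integrating over $t$ gives $\langle|V-V^*|\rangle\le\varepsilon_N\langle V^*\rangle+CN^{-B}$.

It remains to absorb the last term. Let $\tilde X=X-\langle X\rangle$. We have $|\tilde X|\le CN$ and $\langle\tilde X^2\rangle\ge cN$, so $\langle\tilde X_+\rangle=\frac12\langle|\tilde X|\rangle\ge c_2>0$. Therefore $\mathrm{Prob}[\tilde X>c_2/2]\ge c/N$. On the other hand, Hoeffding's lemma gives

$$y=\lambda^{-1}\ln\langle e^{\lambda X}\rangle\le\langle X\rangle+CN^2\lambda.$$

Thus $\mathrm{Prob}[S^*<0]\ge c/N$ whenever $\lambda\le c/N^2$, and $\langle V^*\rangle\ge cN^{-1-2/\kappa}$. It follows that $N^{-B}\le C\langle V^*\rangle/N$, which proves Eq. (12). ∎

### C. The scaling law and its amplitude

For the remaining lattice results we take a linear coupling, $U_\lambda=U_0-\lambda M$. Then $\Lambda(\lambda)=\ln\langle e^{\lambda M}\rangle_0$ is strictly convex, so $\Lambda(\lambda)/\lambda$ is strictly increasing. The violations of $S^*$ form a single initial interval, and for $t<t_0$,

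$$V^*>t\iff M(x(0))>\frac{\Lambda(\lambda(t))}{\lambda(t)}.\tag{14}$$

This gives a criterion for limit laws. Let $\sigma_N\to\infty$ and define

$$R_N(u)=\mathrm{Prob}_0\Big[M>\frac{\sigma_N}u\Lambda\Big(\frac u{\sigma_N}\Big)\Big].$$

Suppose that $R_N(u)\to\mathrm{Prob}[\xi>u]$ for every $u>0$. Suppose also that $R_N(u)\le Ce^{-cu^\gamma}$ for some $\gamma>0$ and all $u\le\sigma_N\lambda(t_0)$. Then, for admissible $\tau$,

$$(b\sigma_N)^{1/\kappa}\,\tau\nu\to\xi^{1/\kappa}\quad\text{in distribution and in mean value}.\tag{15}$$

Indeed, by Eq. (14), $\sigma_N\lambda(V^*)$ converges in distribution to $\xi$ and has bounded moments of all orders. The ratio $\lambda(t)/t^\kappa$ tends to $b$ and is bounded above and below on $(0,t_0]$. This proves Eq. (15) with $V^*$ in place of $\tau\nu$, and Theorem 2 transfers it to $V$.

Below, $\zeta$ is a standard normal variable.

**Corollary 1.** *Suppose there are numbers $\mu_N$, $\chi>0$ and $\omega\in(0,1]$ such that, for each fixed $v>0$,*

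$$\Lambda(v/\sqrt N)=\mu_Nv/\sqrt N+\tfrac12\chi v^2+\ln\omega+o(1).\tag{16}$$

*Then Eq. (15) holds with $\sigma_N=\sqrt{N\chi}$ and*

$$\xi=\begin{cases}\zeta+\sqrt{\zeta^2+2\ln(1/\omega)}&\text{with probability }\omega,\\ 0&\text{with probability }1-\omega.\end{cases}\tag{17}$$

*Proof.* Put $X_N=(M-\mu_N)/\sigma_N$. Equation (16) says that $\langle e^{uX_N}\rangle_0\to\omega e^{u^2/2}$ for $u>0$.

Reweight the law of $X_N$ by $e^{X_N}$. Its moment generating function then tends to $e^{s+s^2/2}$ for $s>-1$, so the reweighted law tends to that of $\zeta+1$. Since $e^{-x}$ is bounded on $x>z$, we can undo the reweighting and find $\mathrm{Prob}[X_N>z]\to\omega Q(z)$.

The event defining $R_N(u)$ is $uX_N>\ln\langle e^{uX_N}\rangle_0$. Therefore

$$R_N(u)\to\omega\,Q\Big(\frac u2+\frac{\ln\omega}u\Big),$$

which is the tail of Eq. (17). Theorem 1 gives $R_N(u)\le e^{-cu^2}$. ∎

A noncritical phase is the case $\Lambda''(0)/N\to\chi$ with $\Lambda'''=O(N)$ near zero, as for translation-invariant systems at high temperature. Equation (16) then holds with $\omega=1$, so $\xi=2\max(\zeta,0)$. On the leading time scale, half of the trajectories show no violation. For the other half, $V^\kappa$ is half-normal.

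Computing $\langle\xi^{1/\kappa}\rangle$ proves Eq. (1), with

$$A_\infty=\frac1{2\sqrt\pi}\,\Gamma\Big(\frac12+\frac1{1+\alpha}\Big)\Big(\frac8{b^2\chi}\Big)^{1/(1+\alpha)}.\tag{18}$$

For a constant drive, $A_\infty=\sqrt{2/\pi}/(b\sqrt\chi)$. This is the value implied by the Gaussian formula of Ref. [5], and it holds for non-Gaussian $S$ as well. The model enters only through $\chi$, the Fisher information per site. The underlying form $S\approx u^2/2-u\zeta$ is Le Cam's local asymptotic normality [19].

## IV. The elastic line in an anharmonic trap

The example simulated in Ref. [5] has continuous variables and lies outside (A1)–(A3), but the method still applies. Take a periodic chain with

$$\mathcal H=\sum_i\big[(u_{i+1}-u_i)^2+\Omega(u_i-\lambda)\big],\qquad\Omega(z)=\tfrac12k_0z^2+\tfrac14k_1z^4,\qquad\lambda=bt,$$

where $k_0,k_1>0$. The dynamics is overdamped, with unit mobility and temperature $T=1/\beta$. In this section constants may depend on $k_0$, $k_1$, $b$ and $T$.

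The Hessian of $\mathcal H$ is at least $k_0$. The Brascamp–Lieb inequality [20] gives $\mathrm{Var}f\le(T/k_0)\langle|\nabla f|^2\rangle$, in equilibrium and under any linear tilt. In particular, all moments of $u_i$ in $p_0$ are bounded uniformly in $N$.

*Late times.* Equation (8) still holds, with $\hat L$ a non-positive Schrödinger operator whose kinetic term is $T\nabla^2$. Choose $G=\sum_i(\lambda-u_i)$. Then $\partial_\lambda G=|\nabla G|^2=N$ and $\langle G\rangle_\lambda=0$, so

$$(\eta,e^{-aG}\hat Le^{aG}\eta)\le TNa^2\|\eta\|^2,\qquad\langle e^{aG}\rangle_\lambda\le e^{TNa^2/2k_0}.$$

The right side of Eq. (10) becomes $TNa^2(t+2/k_0)-Nabt$. Optimizing over $a$ gives, for all $N$ and $t$,

$$\mathrm{Prob}[S(t)\le0]\le\exp\Big[-\frac{Nb^2t^2}{4T(t+2/k_0)}\Big].\tag{19}$$

*Early times.* Define $X=\beta\sum_i\Omega'(u_i)$, $Y=\beta\sum_i\Omega''(u_i)$ and

$$I_N=\langle Y\rangle_0=\beta N\big(k_0+3k_1\langle u_1^2\rangle_0\big).$$

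Fix $y>0$ and put $t=y/(b\sqrt{I_N})$, which is of order $N^{-1/2}$. By Girsanov's formula, the relative entropy on $[0,t]$ of the undriven stationary process with respect to the driven one is

$$\frac1{4T}\int_0^t\sum_i\big\langle[\Omega'(u_i-bs)-\Omega'(u_i)]^2\big\rangle_0\,ds=O(Nt^3)\to0.$$

By Pinsker's inequality, we may therefore evaluate the path functional $S$ on the undriven process. There, Taylor expansion gives

$$S(t)=b\int_0^t\big[-X(u(s))+bsY(u(s))\big]ds+O(Nt^3),$$

with the error measured in mean absolute value. Reversibility gives

$$\langle[X(u(s))-X(u(0))]^2\rangle\le2sT\langle|\nabla X|^2\rangle_0\le CNs,$$

and Brascamp–Lieb gives $\mathrm{Var}_0Y\le CN$. Hence, in probability,

$$S(t)=\tfrac12y^2-y\zeta_N+o(1),\qquad\zeta_N=X(u(0))/\sqrt{I_N}.$$

We have $X=\beta\sum_i\partial_{u_i}\mathcal H$ and $Y=\sum_i\partial_{u_i}X$. Integration by parts yields

$$\langle\zeta_Nf(\zeta_N)\rangle_0=\langle(Y/I_N)f'(\zeta_N)\rangle_0.$$

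Thus $\langle\zeta_N^2\rangle_0=1$. Since $Y/I_N\to1$ in mean square, Stein's characterization of the normal law [21] shows that $\zeta_N\to\zeta$ in distribution.

It follows that $\Theta(-S(t))$ and $\Theta(2\zeta_N-y)$ agree with probability tending to one. Their means are at most $e^{-c\min(y,y^2)}$, by Eq. (19), and $\min(1,4/y^2)$, by Chebyshev's inequality. Dominated convergence in $y$ gives

$$\big\langle|b\sqrt{I_N}\,V-2\max(\zeta_N,0)|\big\rangle\to0$$

whenever $N\to\infty$ and $\tau\sqrt N\to\infty$. The limit law is the one found in Sec. III C, and

$$\langle\nu\rangle=\frac{1+o(1)}{b\,\tau\sqrt N}\sqrt{\frac{2T}{\pi\,(k_0+3k_1\langle u_1^2\rangle_0)}}.\tag{20}$$

This proves the collapse in $\tau\sqrt N$ observed in Ref. [5] and fixes its coefficient.

## V. Behavior at phase transitions

### A. The critical planar Ising model

Consider the nearest-neighbor Ising ferromagnet at its critical temperature, on an $L\times L$ square with free boundary conditions. Here $N=L^2$, $M$ is the total magnetization, and $\lambda$ is the field divided by the temperature. The dynamics is any one satisfying (A3).

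We use results of Camia, Garban and Newman [22]. The variable $L^{-15/8}M$ converges in distribution to a variable $m$ that has a density, and its moment generating function converges too. With $\Lambda_\infty(u)=\ln\langle e^{um}\rangle$, they also prove

$$\ln\mathrm{Prob}[m>y]\sim-c'y^{16},\qquad\Lambda_\infty(u)\sim c''u^{16/15}\tag{21}$$

for large arguments, where $c',c''>0$.

**Corollary 2.** *At the critical point, Eq. (15) holds with $\sigma_N=N^{15/16}$ and*

$$\mathrm{Prob}[\xi>u]=\mathrm{Prob}\big[m>\Lambda_\infty(u)/u\big].\tag{22}$$

*Proof.* The convergence of $R_N(u)$ to Eq. (22) follows from the cited results. We must bound $R_N(u)$ uniformly for $u\ge1$.

Convergence of the generating functions implies $c\ell^{15/4}\le\mathrm{Var}_0M\le C\ell^{15/4}$ for every square of side $\ell$. The GHS inequality [23] gives $\Lambda(\lambda)\le\frac12\lambda^2\mathrm{Var}_0M$, and hence

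$$\mathrm{Prob}_0[M>yL^{15/8}]\le e^{-cy^2}\qquad(y>0).\tag{23}$$

Let $\lambda=uL^{-15/8}\le\lambda(t_0)$ and $\ell=\lceil\lambda^{-8/15}\rceil\le L$. Remove bonds so as to isolate $\lfloor L/\ell\rfloor^2$ squares of side $\ell$. By Griffiths' inequality [24], this can only lower $\Lambda(\lambda)=\int_0^\lambda\langle M\rangle_{\lambda'}d\lambda'$.

By spin-flip symmetry, each square contributes at least $\ln(1+c\lambda^2\ell^{15/4})\ge c$. The remaining spins contribute a non-negative amount. Therefore

$$\Lambda(\lambda)\ge cL^2\lambda^{16/15}=cu^{16/15}.$$

Inserting $y=\Lambda(\lambda)/u$ in Eq. (23) gives $R_N(u)\le\exp(-cu^{2/15})$. ∎

For a constant drive we conclude that

$$\langle\nu\rangle=\frac{\langle\xi\rangle+o(1)}{b\,\tau N^{15/16}},\qquad0<\langle\xi\rangle<\infty.\tag{24}$$

The limit law is the same for every admissible dynamics. By Eq. (21), $-\ln\mathrm{Prob}[\xi>u]$ grows as $u^{16/15}$, compared with $u^2$ away from criticality.

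This answers the questions of Ref. [5] for this model. The $1/\tau$ law survives, and the dynamic exponent plays no role. Criticality shortens the violations rather than enhancing them.

The tentative exponent $(2-\eta)/2d=7/16$ of Ref. [5] is in fact excluded by Eq. (11). The correct value is $(d+2-\eta)/2d=15/16$. The difference is the volume factor between the susceptibility and the variance of $M$.

### B. Phase coexistence

Now take the Ising model on a torus of side $L$ in $d\ge2$ dimensions, at sufficiently low temperature. Borgs and Kotecký [25] proved that, near $\lambda=0$,

$$Z_\lambda=e^{-Nf_+(\lambda)}+e^{-Nf_-(\lambda)}+O\big(e^{-cL}e^{-N\min f_\pm(\lambda)}\big).$$

The functions $f_\pm$ are independent of $L$, are three times continuously differentiable, and satisfy $f_-(\lambda)=f_+(-\lambda)$. The spontaneous magnetization is $m_0=-f_+'(0)>0$, and the pure-phase susceptibility is $\chi=-f_+''(0)>0$.

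At $\lambda=0$ the two exponentials are equal, while at $\lambda=v/\sqrt N$ the second is negligible. Equation (16) therefore holds with $\mu_N=Nm_0$ and $\omega=1/2$. For a constant drive, Corollary 1 gives

$$\langle\nu\rangle=\frac{\frac12\big\langle\sqrt{\zeta^2+2\ln2}\big\rangle+o(1)}{b\,\tau\sqrt{N\chi}},\tag{25}$$

where the numerator is approximately $0.75$.

The variance of $M$ is now of order $N^2$, so the short-time expansion of $\langle S\rangle$ would suggest a duration of order $1/N$. Equation (25) shows that this reasoning fails. A trajectory that starts in the favored phase quickly reaches $S\approx-\ln2$. It stays negative until dissipation within that phase cancels this gain, which takes a time of order $N^{-1/2}$.

## VI. Conclusions

For finite-range lattice systems, we have reduced the duration of local violations of the second law to a static problem, with a relative error that vanishes uniformly in the Hamiltonian. The scaling proposed in Ref. [5] is an upper bound throughout this class. It is attained in noncritical phases and at coexistence, with different amplitudes and distributions, but not at the critical point of the planar Ising model.

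The results have limits. The protocol is fixed as $N$ grows, so drives slow enough to compete with critical relaxation are not covered. Nonequilibrium steady states are included only when they have the finite-range form (A1) and the short cycles of (A3). Among continuous systems we have treated only the elastic line. Theorem 2 does apply at other critical points, such as that of the three-dimensional Ising model. There, an explicit limit law requires equilibrium information about $M$ that we have not supplied.

## References

[1] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[2] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[3] G. E. Crooks, J. Stat. Phys. **90**, 1481 (1998).

[4] T. Hatano and S.-i. Sasa, Phys. Rev. Lett. **86**, 3463 (2001).

[5] R. García-García and D. Domínguez, "Duration of local violations of the second law of thermodynamics along single trajectories in phase space," arXiv:1212.0844.

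[6] R. García-García and D. Domínguez, "Symmetry for the duration of entropy-consuming intervals," arXiv:1403.2421.

[7] N. Merhav and Y. Kafri, J. Stat. Mech. P12022 (2010).

[8] D. S. P. Salazar, "Bounds for apparent second-law violations in quantum trajectories," arXiv:2608.10118.

[9] I. Neri, É. Roldán, and F. Jülicher, Phys. Rev. X **7**, 011019 (2017).

[10] A. C. Barato, É. Roldán, I. A. Martínez, and S. Pigolotti, Phys. Rev. Lett. **121**, 090601 (2018).

[11] F. Ritort, arXiv:cond-mat/0405707.

[12] C. Chatelain and D. Karevski, arXiv:cond-mat/0602580.

[13] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[14] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

[15] P. Mathieu, "Carne–Varopoulos bounds for centered random walks," arXiv:math/0509257.

[16] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).

[17] V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chaps. V and VIII.

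[18] L. H. Y. Chen, X. Fang, and Q.-M. Shao, "From Stein identities to moderate deviations," arXiv:0911.5373, Sec. 4.

[19] L. Le Cam, *Asymptotic Methods in Statistical Decision Theory* (Springer, 1986).

[20] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[21] C. Stein, *Approximate Computation of Expectations* (IMS, 1986).

[22] F. Camia, C. Garban, and C. M. Newman, Ann. Probab. **43**, 528 (2015); and "Planar Ising magnetization field II," arXiv:1307.3926, Secs. 1 and 2.

[23] R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[24] R. B. Griffiths, J. Math. Phys. **8**, 478 and 484 (1967).

[25] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).
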